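\documentclass[12pt]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\G}{\mathcal G}
\newcommand{\R}{\mathbb R}
\newcommand{\LD}{\mathcal L^D}
\newcommand{\MN}{\mathcal M^N}
\newcommand{\one}{\mathbf 1}

\title[A sharp converse to Neumann bracketing]{Spectral maximal partitions of metric graphs: a sharp converse to Neumann bracketing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
If a compact metric graph is cut into $k$ clusters with natural vertex conditions, then the smallest spectral gap of the clusters is at most the eigenvalue $\mu_{k+1}$ of the whole graph. We prove the converse: there is always a $k$-partition all of whose clusters have spectral gap at least $c\mu_{k+1}/k$, where $c>0$ is an absolute constant. The order $1/k$ is optimal, already for trees, and $\mu_{k+1}$ may be replaced by the larger Dirichlet minimal partition energy. The same bound holds for weighted combinatorial graphs, where the theorem of Oveis Gharan and Trevisan on partitioning into expanders gives a gap of order $\mu_{k+1}^2/k^4$. On closed Riemannian manifolds the factor $k$ improves to $\log^3(2k)$, uniformly in the dimension and without curvature assumptions, and a factor $\log k$ is unavoidable.
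\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When can a graph or a manifold be divided into $k$ pieces none of which has a bottleneck? This is the basic requirement on a clustering, and the standard measure of how well a piece holds together is its spectral gap, the first nontrivial eigenvalue of its Laplacian with natural (Neumann) conditions. This article shows to what extent the spectrum of the undivided object answers the question.

Consider a compact connected metric graph $\G$ with eigenvalues $0=\mu_1<\mu_2\le\mu_3\le\dots$. Kennedy, Kurasov, L\'ena and Mugnolo \cite{KKLM} developed a theory of partitions of such graphs, building on work on domains \cite{CTV,HHT} and on nodal partitions \cite{BBRS}. Among their energies are the Dirichlet minimal energy $\LD_k$ and the natural max-min energy $\MN_k$. The latter is the supremum, over all divisions of $\G$ into $k$ clusters, of the smallest spectral gap of a cluster. Neumann and Dirichlet bracketing give
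\begin{equation}\label{eq:bracket}
\MN_k(\G)\le\mu_{k+1}(\G)\le\LD_{k+1}(\G).
\end{equation}
The authors of \cite{KKLM} proved existence results, compared the energies in examples, and called for a systematic understanding of the relations between them. The subsequent estimates for minimal energies in \cite{HKMP,HK} involve the length or the topology of the graph.

Whether the \emph{second} inequality in \eqref{eq:bracket} can be reversed, up to a factor depending only on $k$, is Miclo's problem \cite{Mic}. It was solved by Lee, Oveis Gharan and Trevisan \cite{LOT} in their proof of the higher-order Cheeger inequalities, whose sharp form was recently obtained by Li \cite{Li}. These results produce sets that are weakly connected to their surroundings. They do not say that the sets are well connected inside.

Much less is known about the \emph{first} inequality. After work of Tanaka \cite{Tan}, Oveis Gharan and Trevisan \cite{OT} showed that a combinatorial graph can be partitioned into at most $k$ induced subgraphs of conductance at least $c\mu_{k+1}/k^2$, where $\mu_{k+1}$ refers to the normalised Laplacian; see \cite{SZZ} for recent algorithmic work on such decompositions. By Cheeger's inequality the pieces then have spectral gap at least $c\mu_{k+1}^2/k^4$. Because of the square, this bound disappears in a continuum limit and gives nothing for metric graphs or manifolds. We know of no earlier general bound that is linear in $\mu_{k+1}$, with any dependence on $k\ge2$.

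Our main result, Theorem~\ref{thm:metric}, reverses the whole of \eqref{eq:bracket}:
\[
\frac ck\,\LD_{k+1}(\G)\le \MN_k(\G)\le\mu_{k+1}(\G)\le\LD_{k+1}(\G)
\]
for every $\G$ and every $k$, with an absolute constant $c>0$. In Section~\ref{sec:graphs} we state this theorem and its counterpart for weighted graphs, and we exhibit trees for which $\MN_k\le10\mu_{k+1}/k$. Thus the dependence on $k$ is optimal.

The proof has two stages: we first find well-connected \emph{cores} and then distribute the rest of the graph among them. This plan comes from \cite{OT}, as does the observation that cutting an optimal set along a bottleneck yields two nearly optimal sets. To carry it out with eigenvalues, and with the right power of $k$, we need new tools at both stages.

Section~\ref{sec:potential} contains the tool for the second stage. If the Dirichlet form dominates a sum of potentials, then the vertices can be partitioned so that each induced form dominates its own potential, with no loss at all. This lemma plays the role of the Neumann domains \cite{BF,AB}, whose connection with natural partitions was raised in \cite{KKLM}. In Section~\ref{sec:cores} we construct the cores from an obstacle problem. The construction keeps track of how many low-energy sets each core contains, and a core later receives a proportional share of the remaining graph. Section~\ref{sec:proof} joins the two stages through a Robin inequality.

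In Section~\ref{sec:manifolds} we turn to closed Riemannian manifolds. There gradient flow lines do not branch, and the loss is only polylogarithmic; we do not determine its exact order. Section~\ref{sec:comparison} collects consequences. The table lists the notation used in several sections.

\begin{center}
\begin{tabular}{c|l|l}
Symbol & Description & See\\ \hline
$\MN_k$, $\LD_k$ & natural max-min, Dirichlet minimal energy & Sec.~\ref{sec:def}, \ref{sec:weighted}\\
$a_S$, $L_S$ & form and Laplacian of an induced subgraph & Sec.~\ref{sec:weighted}\\
$\mu_2(S)$, $\lambda_1(S)$ & spectral gap, first Dirichlet eigenvalue & Sec.~\ref{sec:weighted}\\
$n(S)$ & rank of a set & Eq.~\eqref{eq:rank}\\
$Q(u,B)$ & cost of approximating $\one_B$ by $u$ & Eq.~\eqref{eq:Q}\\
$(u,B,t)$, $F$ & core and its support & Def.~\ref{def:core}
\end{tabular}
\end{center}

\section{Graphs and partitions}\label{sec:graphs}

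\subsection{Basic definitions}\label{sec:def}

A metric graph $\G$ is always connected and has finitely many edges, each of finite length. The numbers $\mu_j(\G)$ are the eigenvalues of the form $\int|f'|^2$ on $H^1(\G)$.

We use the terminology of \cite{KKLM}. An exhaustive $k$-partition is obtained by cutting $\G$ at finitely many points into $k$ connected graphs $\G_1,\dots,\G_k$, the \emph{clusters}. It is \emph{rigid} if every cut point lies between different clusters, and \emph{proper} if, in addition, all cut points have degree two. We set
\[
\MN_k(\G)=\sup\,\min_{1\le i\le k}\mu_2(\G_i),\qquad
\LD_k(\G)=\inf\,\max_{1\le i\le k}\frac{\int|f_i'|^2}{\int f_i^2}.
\]
The supremum is over exhaustive rigid $k$-partitions. The infimum is over nonzero $f_1,\dots,f_k\in H^1(\G)$ with $f_if_j=0$ for $i\ne j$.

For $k\ge2$ this infimum is the energy $\LD_{k,\infty}$ of \cite{KKLM}. Indeed, the Dirichlet ground states of the clusters form an admissible family. Conversely, one may keep a suitable nodal domain of each $f_i$ and attach the unused parts of $\G$ to neighbouring clusters. Both inequalities in \eqref{eq:bracket} follow from the min-max principle.

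\begin{theorem}\label{thm:metric}
There is an absolute constant $c>0$ such that, for every $k\ge1$, every metric graph $\G$ has an exhaustive proper $k$-partition $\{\G_1,\dots,\G_k\}$ with
\[
\mu_2(\G_i)\ge\frac ck\,\LD_{k+1}(\G)\ge\frac ck\,\mu_{k+1}(\G),\qquad i=1,\dots,k.
\]
\end{theorem}

\subsection{A motivating example}

The following trees show that the order $1/k$ cannot be improved, even if arbitrary cuts through vertices are allowed.

\begin{example}\label{ex:tree}
Join a vertex $o$ to vertices $v_1,\dots,v_k$ by edges $e_1,\dots,e_k$ of length $1$, and to a vertex $v_0$ by an edge $e_0$ of length $1/k$. Attach a bunch $T_0$ of $k$ pendant edges at $v_0$, and a bunch $T_i$ of $k^2$ pendant edges at each $v_i$ with $i\ge1$. All pendant edges have length $1$. We claim that the resulting tree satisfies
\[
\mu_{k+1}\ge1/5,\qquad \MN_k\le2/k .
\]

Impose Dirichlet conditions at $v_1,\dots,v_k$ and solve $-f''=1$. The solution increases by at most $5/2$ along $e_i$ for $i\ge1$, by at most $2$ along $e_0$, and by $1/2$ along each pendant edge. Thus $0\le f\le5$, and so the first Dirichlet eigenvalue is at least $1/5$. Since only $k$ conditions were imposed, $\mu_{k+1}\ge1/5$.

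Now take any exhaustive $k$-partition. We show that some cluster has length at least $k$ in each of two different bunches. For every $i\ge1$, some cluster has length at least $k$ in $T_i$. If two of these $k$ clusters coincide, we are done. Otherwise they are all the clusters. Any of them that meets $T_0$ in positive length must contain the whole of $e_0$. Hence only one does, and it contains $T_0$.

Let $T_i$, $i\ge1$, be one of the two bunches. On the cluster in question, consider the function that vanishes on $T_i$, is linear on $e_i$ and equals $1$ elsewhere. Its energy is $1$, and its squared distance from the constants is at least $k/2$. Hence this cluster has gap at most $2/k$.
\end{example}

The bunch $T_0$ is held in place by $k$ edges together, but it cannot be shared and must make do with one of them.

\subsection{Weighted graphs}\label{sec:weighted}

Let $V$ be a finite set with masses $m_x>0$ and symmetric conductances $w_{xy}\ge0$. For $S\subset V$ we write $|S|=\sum_{x\in S}m_x$, $\|g\|_S^2=\sum_{x\in S}m_xg_x^2$ and
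\[
a_S(g)=\sum_{\{x,y\}\subset S}w_{xy}(g_x-g_y)^2,\qquad
(L_Sg)_x=\frac1{m_x}\sum_{y\in S}w_{xy}(g_x-g_y).
\]
The subscript is omitted if $S=V$. The spectral gap of the induced subgraph and the first Dirichlet eigenvalue of $S$ are
\[
\mu_2(S)=\inf_{g\text{ nonconstant on }S}\frac{a_S(g)}{\min_{\xi\in\R}\|g-\xi\|_S^2},\qquad
\lambda_1(S)=\inf_{\substack{g\ne0\\ g=0\text{ off }S}}\frac{a(g)}{\|g\|^2},
\]
with $\inf\emptyset=\infty$. Let $\mu_j(V)$ be the eigenvalues of $L$, and let $\LD_k(V)$ be the minimum of $\max_i\lambda_1(S_i)$ over $k$ disjoint nonempty sets $S_i$. For disjointly supported functions we have $a(\sum g_i)\le2\sum a(g_i)$, so $\mu_k(V)\le2\LD_k(V)$.

\begin{theorem}\label{thm:weighted}
There is an absolute constant $c_0>0$ such that every weighted graph with more than $k$ vertices has a partition $V=P_1\sqcup\dots\sqcup P_\ell$, $\ell\le k$, with
\[
\mu_2(P_i)\ge\frac{c_0}k\,\LD_{k+1}(V)\ge\frac{c_0}{2k}\,\mu_{k+1}(V),\qquad i=1,\dots,\ell.
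\]
\end{theorem}

The order is again optimal. Take a star with $k$ leaves, all masses equal to $k$ and unit conductances, so that $\mu_{k+1}\ge1$. In any partition into at most $k$ sets, some set contains a leaf and another vertex, and its gap is at most $2/k$.

We shall repeatedly use the ground state representation. It rests on the identity
\begin{equation}\label{eq:edge}
(v_x\zeta_x-v_y\zeta_y)^2=v_xv_y(\zeta_x-\zeta_y)^2+(v_x-v_y)(v_x\zeta_x^2-v_y\zeta_y^2),
\end{equation}
which upon summation gives
\begin{equation}\label{eq:gsr}
a_S(v\zeta)=\sum_{\{x,y\}\subset S}w_{xy}v_xv_y(\zeta_x-\zeta_y)^2+\sum_{x\in S}m_x\zeta_x^2v_x(L_Sv)_x .
\end{equation}
In particular, if $v>0$ on $S$, we obtain Picone's inequality
\begin{equation}\label{eq:picone}
a_S(g)\ge\sum_{x\in S}m_xg_x^2\,(L_Sv)_x/v_x .
\end{equation}

\section{Distributing a sum of potentials}\label{sec:potential}

\begin{lemma}\label{lem:distribute}
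Let $q_1,\dots,q_\ell:S\to\R$ be functions of arbitrary sign such that
\[
a_S(g)\ge\sum_{x\in S}\big(q_1(x)+\dots+q_\ell(x)\big)g_x^2\qquad\text{for all }g.
\]
Then there is a partition $S=S_1\sqcup\dots\sqcup S_\ell$, with empty sets allowed, such that
\[
a_{S_i}(g)\ge\sum_{x\in S_i}q_i(x)g_x^2\qquad\text{for all $g$ and all $i$}.
\]
\end{lemma}

The partition will minimise a cut, in the spirit of Lov\'asz' decomposition theorem \cite{Lov}. Here the cut is directed and is weighted by the gradient of a ground state.

\begin{proof}
By induction it suffices to treat $\ell=2$. The Perron--Frobenius theorem, applied on each connected component of $S$, gives $\phi>0$ with
\[
\sum_{y\in S}w_{xy}(\phi_x-\phi_y)\ge\big(q_1(x)+q_2(x)\big)\phi_x,\qquad x\in S.
\]
For $A,A'\subset S$ put
\[
J(A,A')=\sum_{x\in A,\ y\in A'}w_{xy}(\phi_x-\phi_y)_+,\qquad d_i(A)=\sum_{x\in A}q_i(x)\phi_x .
\]
Summing over $x\in A$ gives
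\begin{equation}\label{eq:div}
d_1(A)+d_2(A)\le J(A,S\setminus A)-J(S\setminus A,A).
\end{equation}
Choose $S_1\subset S$ to minimise $J(S_1,S\setminus S_1)-d_2(S_1)$, and let $S_2=S\setminus S_1$. We claim that
\begin{equation}\label{eq:hall}
d_i(A)\le J(A,S_i\setminus A)\qquad\text{for all }A\subset S_i,\quad i=1,2.
\end{equation}
If $A\subset S_2$, comparison with $S_1\cup A$ gives $d_2(A)\le J(A,S_2\setminus A)-J(S_1,A)$, which suffices. If $A\subset S_1$, comparison with $S_1\setminus A$ gives $J(A,S_2)-J(S_1\setminus A,A)\le d_2(A)$. By \eqref{eq:div},
\[
d_1(A)+d_2(A)\le J(A,S_1\setminus A)+J(A,S_2)-J(S_1\setminus A,A)\le J(A,S_1\setminus A)+d_2(A).
\]
This proves \eqref{eq:hall}.

Given $g$ on $S_i$, let $f=g^2/\phi$. Integrating \eqref{eq:hall} over the superlevel sets of $f$, we find
\[
\sum_{x\in S_i}q_i(x)g_x^2=\int_0^\infty d_i(\{f>s\})\,ds\le\sum_{\{x,y\}\subset S_i}w_{xy}\big[(\phi_x-\phi_y)(f_x-f_y)\big]_+ .
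\]
By \eqref{eq:edge} with $v=\phi$ and $\zeta=g/\phi$, each bracket is at most $(g_x-g_y)^2$.
\end{proof}

\section{Existence of cores}\label{sec:cores}

Theorem~\ref{thm:weighted} is trivial if $\LD_{k+1}(V)=0$. We may therefore rescale the conductances so that $\LD_{k+1}(V)=1$. The \emph{rank} $n(S)$ of $S\subset V$ is the largest number of pairwise disjoint subsets of $S$ with $\lambda_1<1$. We use only the following properties of this integer:
\begin{equation}\label{eq:rank}
n(S\sqcup S')\ge n(S)+n(S'),\qquad n(V)\le k,\qquad \lambda_1(S)<1\ \Rightarrow\ n(S)\ge1 .
\end{equation}

\begin{definition}\label{def:core}
Let $u:V\to[0,1]$, $0<t\le1/100$ and $\emptyset\ne B\subset F:=\{u>t\}$. We call $(u,B,t)$ a \emph{core} with \emph{support} $F$ if
\begin{enumerate}
\item[(C1)] $Lu+u\le\one_B$ on $V$, with equality on $F$;
\item[(C2)] $\min_{\xi\in\R}\|g-\xi\|_B^2\le t^{-2}a_F(g)$ for all $g:F\to\R$.
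\end{enumerate}
\end{definition}

Cores will be found with the help of the functional
\begin{equation}\label{eq:Q}
Q(u,B)=a(u)+\|u-\one_B\|^2=a(u)+\|u\|^2+\sum_{x\in B}m_x(1-2u_x).
\end{equation}

\subsection{Level sets}

For $s,\eta>0$ and $g\ge0$ we define cut-off functions
\[
\chi_s=\min\Big\{1,\frac{(g-s)_+}{\eta s}\Big\},\qquad \widehat\chi_s=\chi_{(1+\eta)s}.
\]
We divide a given set $B$ into
\[
B_1=B\cap\{g\ge(1+\eta)^2s\},\qquad B_2=B\cap\{g\le s\},\qquad B_0=B\setminus(B_1\cup B_2).
\]
Both cut-offs equal $1$ on $B_1$ and $0$ on $B_2$. The next lemma is an averaging argument of the kind used for capacitary inequalities \cite{Maz}.

\begin{lemma}\label{lem:level}
Let $B\subset S$ and $0<\eta\le1/100$. Suppose that $g\ge0$ satisfies $\|g\|_B>0$ and $a_S(g)\le\eta^2\|g\|_B^2$. Then for some $s>0$,
\[
|B_0|+a_S(\chi_s)+a_S(\widehat\chi_s)<10\eta|B_1| .
\]
\end{lemma}

\begin{proof}
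We integrate against $s\,ds$ on $(0,\infty)$. We have
\[
I:=\int|B_1|\,s\,ds=\tfrac12(1+\eta)^{-4}\|g\|_B^2,\qquad \int|B_0|\,s\,ds=\big((1+\eta)^4-1\big)I\le5\eta I .
\]
Regard $\chi_s$ as a function of the value $z$ of $g$. For $z>0$,
\[
\int\chi_s'(z)^2\,s\,ds=\eta^{-2}\log(1+\eta)\le\eta^{-1}.
\]
The Cauchy--Schwarz inequality on each edge therefore gives
\[
\int a_S(\chi_s)\,s\,ds\le\eta^{-1}a_S(g)\le2\eta(1+\eta)^4I\le2.1\,\eta I .
\]
The corresponding integral for $\widehat\chi_s$ is no larger. The three integrals add up to less than $10\eta I$.
\end{proof}

\begin{lemma}\label{lem:compare}
Let $\Omega\subset V$.
\begin{enumerate}
\item If $\lambda_1(\Omega)<200^{-2}$, then there are $B\ne\emptyset$ and $u$ vanishing off $\Omega$ with $Q(u,B)\le|B|/20$.
\item If $B\ne\emptyset$, $u\le1/4$ off $\Omega$ and $Q(u,B)\le|B|/9$, then $n(\Omega)\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
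(1) Take $g\ge0$ supported in $\Omega$ with Rayleigh quotient at most $200^{-2}$, and apply Lemma~\ref{lem:level} with $S=B=V$ and $\eta=1/200$. Then $Q(\chi_s,B_1)\le a(\chi_s)+|B_0|\le|B_1|/20$.

(2) The function $v=(u-\frac14)_+$ vanishes off $\Omega$, and $a(v)\le|B|/9$. Moreover $\|v\|_B\ge\frac34|B|^{1/2}-\|u-1\|_B\ge\frac5{12}|B|^{1/2}$. Hence $\lambda_1(\Omega)\le16/25$.
\end{proof}

\subsection{Splitting at a bottleneck}

If (C2) fails, a candidate for a core can be split in two. It is essential that the error be proportional to the mass of the \emph{smaller} part.

\begin{lemma}\label{lem:split}
Let $(u,B,t)$ satisfy all conditions of Definition~\ref{def:core} except \textup{(C2)}, which fails. Suppose that $Q(u,B)\le\theta|B|$ with $0\le\theta\le1$. Then there are disjoint sets $\Omega_1,\Omega_2\subset F$, disjoint nonempty sets $B_1,B_2\subset B$, and functions $u_1,u_2$ with $u_i\le t$ off $\Omega_i$ and $u_i\le u$, such that
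\begin{equation}\label{eq:split}
\sum_{i=1}^2\big(Q(u_i,B_i)-\theta|B_i|\big)\le42\,t\min\{|B_1|,|B_2|\}.
\end{equation}
\end{lemma}

\begin{proof}
Take a function violating (C2), subtract its median on $B$, and keep either the positive or the negative part. This gives $g\ge0$ on $F$ with $a_F(g)<t^2\|g\|_B^2$ which vanishes on at least half of the mass of $B$. Apply Lemma~\ref{lem:level} with $S=F$ and $\eta=t$. Then $|B_2|\ge|B|/2\ge|B_1|>0$. With $v=(u-t)_+$, which vanishes off $F$, set
\[
u_1=v\widehat\chi_s,\qquad u_2=u-v\chi_s,
\]
\[
\Omega_1=\{x\in F:g_x>(1+t)s\},\qquad\Omega_2=\{x\in F:g_x<(1+t)s\}.
\]
We have $u_1=0$ off $\Omega_1$, $u_2=t$ on $F\setminus\Omega_2$, and $u_2=u\le t$ off $F$.

Since $v\ge u-t$ with equality on $F$, we have $Lv+v\le Lu+u=\one_B$ on $F$. As $0\le v\le1$, formula \eqref{eq:gsr} gives, for $\zeta=\chi_s$ and for $\zeta=\widehat\chi_s$,
\begin{equation}\label{eq:cacc}
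a(v\zeta)+\|v\zeta\|^2\le a_F(\zeta)+\sum_{B}mv\zeta^2\le a_F(\zeta)+|B_0|+\sum_{B_1}mv .
\end{equation}
By \eqref{eq:Q} it follows that
\[
Q(u_1,B_1)\le a_F(\widehat\chi_s)+|B_0|+\sum_{B_1}m(1-v).
\]
Next, the first variation of $Q(\cdot,B)$ at $u$ vanishes in all directions supported in $F$, by (C1). Hence
\[
Q(u_2,B)=Q(u,B)+a(v\chi_s)+\|v\chi_s\|^2 .
\]
Replacing $B$ by $B_2$ adds $\sum_{B_0\cup B_1}m(2u_2-1)\le|B_0|+(2t-1)|B_1|$. Using \eqref{eq:cacc} again, we get
\[
Q(u_2,B_2)\le Q(u,B)+a_F(\chi_s)+2|B_0|+\sum_{B_1}m(v+2t-1).
\]
Add the two estimates and use $Q(u,B)\le\theta|B_1|+\theta|B_2|+|B_0|$. The left-hand side of \eqref{eq:split} is then at most
\[
a_F(\chi_s)+a_F(\widehat\chi_s)+4|B_0|+2t|B_1|\le42\,t|B_1| .\qedhere
\]
\end{proof}

\subsection{Descent on the rank}

From now on $\varepsilon=1/4000$.

\begin{proposition}\label{prop:core}
If $\lambda_1(\Omega_0)<200^{-2}$, then there is a core $(u,B,t)$ with support $F\subset\Omega_0$ such that
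\begin{equation}\label{eq:trank}
t^{-3}\le2\varepsilon^{-3}\,n(F).
\end{equation}
\end{proposition}

\begin{proof}
Put $t_j=\varepsilon2^{-j/3}$ and $\theta_j=\frac1{20}+42\sum_{i>j}t_i$. Then
\[
\theta_{j-1}=\theta_j+42t_j,\qquad \theta_j\le\theta_{-1}\le\tfrac1{20}+210\varepsilon<\tfrac19\qquad(j\ge0).
\]
A \emph{trial of level} $j\ge0$ is a triple $(\Omega,B,u)$ with $\Omega\subset\Omega_0$, $B\ne\emptyset$ and
\[
n(\Omega)\le2^j,\qquad u\le t_j\ \text{ off }\Omega,\qquad Q(u,B)\le\theta_j|B| .
\]
By Lemma~\ref{lem:compare}(1) there is a trial of level $\lceil\log_2k\rceil$. Choose a trial for which $j+\#B$ is minimal, and write $t=t_j$.

We may replace $u$ by the unique minimiser of $Q(\cdot,B)$ subject to $u\le t$ off $\Omega$. By truncation, $0\le u\le1$. Any value of $u$ may be lowered, and the values on $\Omega$ may also be raised. Thus $Lu+u\le\one_B$, with equality on $\Omega\supset F$, which is (C1).

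Suppose that $u_x\le t$ for some $x\in B$. Then
\[
0\le Q(u,B\setminus\{x\})=Q(u,B)+m_x(2u_x-1)<\theta_j|B\setminus\{x\}| .
\]
So $B\setminus\{x\}$ is nonempty and gives a smaller trial, which is impossible. Hence $B\subset F$.

By Lemma~\ref{lem:compare}(2), $n(F)\ge1$. If $j\ge1$ and $n(F)\le2^{j-1}$, then $(F,B,u)$ would be a trial of level $j-1$. Thus $n(F)\ge2^{j-1}$ in all cases, which is \eqref{eq:trank}.

Finally, suppose that (C2) fails, and apply Lemma~\ref{lem:split} with $\theta=\theta_j$. If one of the two summands in \eqref{eq:split} were nonpositive, the corresponding triple $(\Omega_i,B_i,u_i)$ would be a trial of level $j$ with $\#B_i<\#B$. So both are positive, and \eqref{eq:split} yields
\[
Q(u_i,B_i)\le\theta_{j-1}|B_i|,\qquad i=1,2 .
\]
By Lemma~\ref{lem:compare}(2) both $\Omega_i$ have rank at least $1$. Their ranks add up to at most $2^j$. Hence $j\ge1$, and one of them has rank at most $2^{j-1}$. It gives a trial of level $j-1$, a contradiction.
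\end{proof}

\section{Existence of well-connected partitions}\label{sec:proof}

Apply Proposition~\ref{prop:core} to $\Omega_0=V$, then to the complement of the support just found, and so on for as long as possible. We obtain cores $(u_i,B_i,t_i)$, $i=1,\dots,\ell$, with disjoint supports $F_i$. From now on the index $i$ labels these cores. Writing $n_i=n(F_i)\ge1$ and $O=V\setminus\bigcup_iF_i$, we have
\begin{equation}\label{eq:greedy}
1\le\ell\le\sum_in_i\le k,\qquad t_i^{-3}\le2\varepsilon^{-3}n_i,\qquad\lambda_1(O)\ge200^{-2}.
\end{equation}

\subsection{A Robin inequality outside the cores}

The Dirichlet bound in \eqref{eq:greedy} is not sufficient, since a function on a cluster need not vanish on the core. We replace it by a Robin bound whose boundary term the cores can absorb.

Let $U=\max_iu_i/t_i$. Then $0\le U\le1$ on $O$, and $U=u_i/t_i>1$ on $F_i$. For $y\in O$ define
\[
b_i(y)=\sum_{x\in F_i}w_{xy}(U_x-U_y)\ge0,\qquad b=\sum_ib_i .
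\]

\begin{lemma}\label{lem:robin}
With $\alpha=401^{-2}$, every $g:O\to\R$ satisfies
\[
R(g):=a_O(g)+\sum_{y\in O}b(y)g_y^2\ge\alpha\|g\|_O^2 .
\]
\end{lemma}

\begin{proof}
By (C1), each $u_i$ satisfies $Lu_i+u_i\le0$ on $O$. Hence so does the maximum $U$; equivalently, $m(L_OU+U)\le b$ on $O$. Formula \eqref{eq:gsr} with $v=U\le1$ gives
\[
a_O(Ug)+\|Ug\|_O^2\le R(g).
\]
Extend $z=(1-U)g$ by zero to $V$. For $y\in O$ and $x\notin O$ we have $(1-U_y)^2\le U_x-U_y$. Therefore
\[
a(z)\le2a_O(g)+2a_O(Ug)+\sum_Obg^2\le4R(g).
\]
By \eqref{eq:greedy}, $\|z\|\le400R(g)^{1/2}$. Thus $\|g\|_O\le\|z\|+\|Ug\|_O\le401R(g)^{1/2}$.
\end{proof}

\begin{lemma}\label{lem:trace}
Let $O'\subset O$ and $P=F_i\cup O'$. Every function on $P$ differs by a constant from a function $g$ with
\[
\|g\|_{F_i}^2+a_{O'}(g)+\sum_{y\in O'}b_i(y)g_y^2\le8t_i^{-3}a_P(g).
\]
\end{lemma}

\begin{proof}
We omit the index $i$ from $u,B,t,F$. By (C2) we can choose the constant so that $\|g\|_B^2\le t^{-2}a_F(g)$. For $x\in F$ let
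\[
\sigma(x)=\sum_{y\notin F}w_{xy}(u_x-u_y),
\]
a sum of nonnegative terms. By (C1), the function $2-u\in[1,2]$ satisfies $mL_F(2-u)=\sigma+mu-m\one_B$ on $F$. Since $u>t$ on $F$, Picone's inequality \eqref{eq:picone} gives
\begin{equation}\label{eq:trace}
\sum_F\sigma g^2+t\|g\|_F^2\le2\big(a_F(g)+\|g\|_B^2\big).
\end{equation}
For $x\in F$ and $y\in O'$ we have $U_x-U_y\le(u_x-u_y)/t\le1/t$, and $g_y^2\le2g_x^2+2(g_x-g_y)^2$. Hence
\[
\sum_{O'}b_ig^2\le\frac2t\sum_F\sigma g^2+\frac2t\sum_{x\in F,\ y\in O'}w_{xy}(g_x-g_y)^2 .
\]
Together with \eqref{eq:trace}, this bounds the left-hand side in the statement by $\frac4t\big(a_P(g)+\|g\|_B^2\big)\le8t^{-3}a_P(g)$.
\end{proof}

\subsection{Partitions of weighted graphs}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
On $O$ consider the potentials
\[
q_i(y)=\frac{n_i}k\,\alpha\,m_y-b_i(y).
\]
Since $\sum n_i\le k$, Lemma~\ref{lem:robin} shows that $a_O$ dominates $\sum q_i$. Lemma~\ref{lem:distribute} gives a partition $O=O_1\sqcup\dots\sqcup O_\ell$ with
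\[
\frac{n_i}k\,\alpha\,\|g\|_{O_i}^2\le a_{O_i}(g)+\sum_{O_i}b_ig^2\qquad\text{for all }g .
\]
Set $P_i=F_i\cup O_i$. Since $\alpha n_i/k\le1$, Lemma~\ref{lem:trace} and \eqref{eq:greedy} imply that every $g$ on $P_i$ satisfies
\[
\frac{n_i}k\,\alpha\,\min_\xi\|g-\xi\|_{P_i}^2\le8t_i^{-3}a_{P_i}(g)\le16\,\varepsilon^{-3}n_i\,a_{P_i}(g).
\]
The rank $n_i$ cancels. Thus $\mu_2(P_i)\ge c_0/k$ with $c_0=\alpha\varepsilon^3/16$.
\end{proof}

\subsection{Partitions of metric graphs}

\begin{proof}[Proof of Theorem~\ref{thm:metric}]
Subdivide $\G$ into a simple graph with vertex set $V$ and edges of length at most $h$. Let $S_x$ be the union of the half-edges at $x$. Let $m_x$ be the length of $S_x$, and let $w_{xy}$ be the reciprocal of the length of the edge $xy$.

For $P\subset V$ let $\G_P$ be the union of the stars $S_x$, $x\in P$. For $f\in H^1(\G_P)$ let $\bar f$ be equal to $f(x)$ on $S_x$. The Cauchy--Schwarz inequality gives
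\begin{equation}\label{eq:discretise}
a_P(\bar f)\le\int|f'|^2,\qquad\|f-\bar f\|_{L^2}^2\le h^2\int|f'|^2 .
\end{equation}
Consequently $\mu_2(\G_P)^{-1/2}\le\mu_2(P)^{-1/2}+h$.

Conversely, take the ground states of $k+1$ disjoint vertex sets realising $\LD_{k+1}(V)$. Extend each of them linearly along the edges inside its set, and let it fall linearly to zero at the midpoint of each edge leaving the set. This at most doubles the energy, and the extensions have pairwise vanishing products. By \eqref{eq:discretise},
\[
\LD_{k+1}(\G)^{-1/2}\ge\big(2\LD_{k+1}(V)\big)^{-1/2}-h .
\]
For small $h$, Theorem~\ref{thm:weighted} thus gives an exhaustive proper partition into $\ell\le k$ clusters $\G_{P_i}$, each with gap at least $c_0\LD_{k+1}(\G)/(3k)$.

It remains to obtain exactly $k$ clusters when $\ell<k$. If $\ell\ge2$, or if $\G$ has a leaf, then some cluster has a pendant edge. We cut $k-\ell$ very short intervals off its tip. These have arbitrarily large gap, and shortening a pendant edge does not decrease $\mu_2$.

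Suppose finally that $\ell=1$ and $\G$ has no leaf. After removing the vertices of degree two, $\G$ is a loop or has all degrees at least three. Foster's theorem \cite{Fos} states that $\sum_eR_e/|e|$ equals the number of vertices minus one, where $R_e$ is the effective resistance between the ends of $e$. Hence $R_e\le\frac23|e|$ for some edge $e$, so that the resistance between its ends in $\G\setminus e$ is at most $2|e|$.

Cut $e$ at its midpoint to obtain $\G'$. If $f\in H^1(\G')$ and $\int|f'|^2=1$, then the jump $\delta$ of $f$ at the cut satisfies $\delta^2\le3|e|$. Choose $z$ supported on one half of $e$, and linear there, such that $f-z\in H^1(\G)$. Then $\int|z'|^2\le6$ and $\|z\|^2\le|e|^2/2$. A sine function on $e$ shows that $\mu_2(\G)\le4\pi^2/|e|^2$. Therefore
\[
\min_\xi\|f-\xi\|\le\big(1+\sqrt6+\sqrt2\,\pi\big)\mu_2(\G)^{-1/2}\le8\mu_2(\G)^{-1/2},
\]
that is, $\mu_2(\G')\ge\mu_2(\G)/64$. We now cut short intervals off one of the new leaves as before. The theorem follows with $c=c_0/192$.
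\end{proof}

\section{Comparison with manifolds}\label{sec:manifolds}

The factor $k$ entered only through Lemma~\ref{lem:distribute}, and Example~\ref{ex:tree} traces it to the branching of the gradient flow at a vertex. On a manifold the flow does not branch, and a much stronger statement holds.

For an open subset $P$ of a closed Riemannian manifold $M$, let $\mu_2(P)$ be the infimum of $\int_P|\nabla g|^2/\min_\xi\|g-\xi\|_P^2$ over nonconstant $g\in H^1(P)$. We define $\LD_k(M)$ as in Section~\ref{sec:def}.

\begin{theorem}\label{thm:manifold}
There is an absolute constant $c>0$ with the following property. For every closed connected Riemannian manifold $M$ and every $k\ge1$, there are disjoint open sets $P_1,\dots,P_\ell$, $\ell\le k$, which cover $M$ up to a null set and satisfy
\[
\mu_2(P_i)\ge\frac{c\,\LD_{k+1}(M)}{\log^3(2k)}\ge\frac{c\,\mu_{k+1}(M)}{\log^3(2k)},\qquad i=1,\dots,\ell .
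\]
\end{theorem}

\begin{proof}
Rescale so that $\LD_{k+1}(M)=1$. Write $a_S(g)=\int_S|\nabla g|^2$ and $L=-\Delta$. The sets $\Omega$ are now open, and the rank is defined with open subsets. The sets $B$ are measurable and of positive volume. The condition ``$u\le t$ off $\Omega$'' means $(u-t)_+\in H_0^1(\Omega)$. Identity \eqref{eq:edge} becomes
\[
|\nabla(v\zeta)|^2=v^2|\nabla\zeta|^2+\nabla v\cdot\nabla(v\zeta^2).
\]
With these conventions Lemmata~\ref{lem:level}--\ref{lem:split} hold with the same proofs, for Lipschitz $g$ and for $F$ with smooth boundary.

\emph{Step 1: cores.} Let $r_t(\Omega)$ be the infimum of $Q(u,B)/|B|$ subject to $u\le t$ off $\Omega$. Put $N=\lceil\log_2k\rceil$ and $\tau=\varepsilon/(N+1)$. For $-1\le j\le N$ set
\[
s_j=\tau\Big(2-\frac{j+1}{N+1}\Big)\in[\tau,2\tau],\qquad\theta_j=\frac1{19}+85\tau(N-j)<\frac19 .
\]
Suppose that $\lambda_1(\Omega_0)<200^{-2}$. Let $j\ge0$ be minimal such that some $\Omega\subset\Omega_0$ satisfies $n(\Omega)\le2^j$ and $r:=r_{s_j}(\Omega)<\theta_j$. By Lemma~\ref{lem:compare}(1), $j=N$ qualifies. Approximating $(u-s_j)_+$ by nonnegative functions of compact support, we may assume that $\Omega$ is smooth and $\overline\Omega\subset\Omega_0$.

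The infimum $r$ is attained. Indeed, along a minimising sequence we may assume $0\le u\le1$. The ratio $\|u\|_{H^1}^2/|B|$ is bounded above and $\|u\|_B^2/|B|$ is bounded below, so the Sobolev and H\"older inequalities keep $|B|$ away from zero. Pass to a subsequence along which $u$ converges weakly in $H^1$ and strongly in $L^2$, and $\one_B$ converges weak-$*$ to some $\beta$ with $0\le\beta\le1$. The limit $u$ is nonzero and
\[
a(u)+\|u\|^2+\int\beta\,(1-2u-r)\le0 .
\]
Hence $B=\{2u>1-r\}$ has positive volume, and $Q(u,B)=r|B|$.

As before, $Lu+u\le\one_B$ weakly on $M$, with equality in $\Omega$. Thus $u$ is $C^1$ in $\Omega$, and it is smooth in $\Omega\cap\{u<1/3\}$. By the comparison principle, $(u-s_j)_+$ is bounded by the solution $T\in H^1_0(\Omega)$ of $LT+T=1$, which vanishes continuously on $\partial\Omega$. So for a regular value $t\in(s_j,s_{j-1})$, the set $F=\{u>t\}$ is smooth and $B\subset F\Subset\Omega$. Also $n(F)\ge1$, by Lemma~\ref{lem:compare}(2).

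If (C2) failed, we could apply Lemma~\ref{lem:split} with $\theta=r$. Since $u_i\le u$, both new pairs compete for $r_{s_j}(\Omega)$, so both summands in \eqref{eq:split} are nonnegative. Therefore $r_{s_{j-1}}(\Omega_i)\le r+42t<\theta_{j-1}$ for $i=1,2$. As in Proposition~\ref{prop:core}, both sets have positive rank and one has rank at most $2^{j-1}$. This contradicts the minimality of $j$. Hence $(u,B,t)$ is a core, with $t\ge\tau$.

Repeating this construction gives $1\le\ell\le k$ cores $(u_i,B_i,t_i)$ whose supports have disjoint closures, such that the smooth open set $O=M\setminus\bigcup\overline{F_i}$ satisfies $\lambda_1(O)\ge200^{-2}$.

\emph{Step 2: boundary inequalities.} The function $U=\max_iu_i/t_i$ is a weak subsolution of $LU+U=0$ in $O$, and it equals $u_i/t_i$ near $\partial F_i$. Put $b=|\nabla u_i|/t_i>0$ on $\partial F_i$. Testing with $Ug^2$, for $g$ smooth on $\overline O$, gives
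\[
a_O(Ug)+\|Ug\|_O^2\le R(g):=a_O(g)+\int_{\partial O}bg^2 .
\]
Since $(1-U)g\in H^1_0(O)$, we conclude as in Lemma~\ref{lem:robin} that $R(g)\ge\alpha\|g\|_O^2$. Picone's inequality for $2-u_i$ on $F_i$ gives the analogue of \eqref{eq:trace}:
\begin{equation}\label{eq:trace2}
\int_{\partial F_i}bg^2+\|g\|_{F_i}^2\le\frac2{t_i}\big(a_{F_i}(g)+\|g\|_{B_i}^2\big).
\end{equation}

\emph{Step 3: Neumann domains.} On each component of $O$ let $\phi$ be the positive ground state of $R$. It is smooth and positive on $\overline O$. The field $X=-\nabla\phi$ satisfies $\operatorname{div}X\ge\alpha\phi$ in $O$, and $X\cdot\nu=b\phi>0$ on $\partial O$, where $\nu$ is the outer normal.

The set of points whose forward trajectories never leave $O$ is mapped into itself by a flow that expands volume uniformly. It is therefore a null set. Let $O_i$ be the open set of points whose trajectories leave through $\partial F_i$. The sets $P_i=\overline{F_i}\cup O_i$ are open and disjoint, and they cover $M$ up to a null set.

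The backward flow identifies $O_i$ with $\partial F_i\times(0,\infty)$. For smooth $g\in H^1(P_i)$, apply the divergence theorem to $g^2X/\phi$ on the part corresponding to $\partial F_i\times[0,s]$. The flux through the far end is nonpositive, and $\nabla\phi\cdot\nabla(g^2/\phi)\le|\nabla g|^2$. Letting $s\to\infty$, we obtain
\[
\alpha\|g\|_{O_i}^2\le a_{O_i}(g)+\int_{\partial F_i}bg^2 .
\]
Combining this with \eqref{eq:trace2} and (C2) gives $\alpha\min_\xi\|g-\xi\|_{P_i}^2\le4t_i^{-3}a_{P_i}(g)$. Smooth functions are dense in $H^1(P_i)$, so $\mu_2(P_i)\ge\alpha\tau^3/4$.
\end{proof}

A logarithmic factor cannot be avoided.

\begin{example}\label{ex:torus}
Let $M=(\R/2\pi\mathbb Z)^d$ and $k=5^d$. The number of $\xi\in\mathbb Z^d$ with $|\xi|^2\le d$ is at most $\big(e\sum_{j\in\mathbb Z}e^{-j^2}\big)^d<5^d$. Hence $\mu_{k+1}>d$.

Any partition into at most $k$ sets has a member $P$ of relative volume at least $5^{-d}$. Let $\rho_je^{i\vartheta_j}$, $\rho_j\ge0$, be the mean of $e^{ix_j}$ over $P$. Put $I(s)=\frac1{2\pi}\int_0^{2\pi}e^{s\cos x}\,dx$ and fix an absolute constant $s>0$ with $5I(s)\le e^{s-1}$. Jensen's inequality for $s\sum_j\cos(x_j-\vartheta_j)$ on $P$ gives
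\[
\exp\Big(s\sum_j\rho_j\Big)\le5^dI(s)^d\le e^{(s-1)d}.
\]
So $\sum_j(1-\rho_j^2)\ge d/s$. Testing with the functions $e^{ix_j}$ yields
\[
\mu_2(P)\le s\le\frac{s\log5}{\log k}\,\mu_{k+1}(M).
\]
\end{example}

\section{Comparison of the partition problems}\label{sec:comparison}

Theorem~\ref{thm:metric} shows that the three quantities in \eqref{eq:bracket} agree up to a factor $O(k)$, whatever the length and topology of the graph. In particular it contains a solution of Miclo's problem, although better constants are known for that problem \cite{Li}. If the spectrum has a large gap, our clusters are moreover the ones detected by the eigenfunctions.

\begin{corollary}
Let $\Pi$ be the orthogonal projection onto the span of the first $k$ eigenfunctions of $\G$. Let $\Pi'$ be the orthogonal projection onto the functions that are constant on each cluster of the partition in Theorem~\ref{thm:metric}. Then
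\[
\|\Pi-\Pi'\|^2\le\frac kc\,\frac{\mu_k(\G)}{\mu_{k+1}(\G)} .
\]
\end{corollary}

\begin{proof}
For $f$ in the range of $\Pi$, the gaps of the clusters give
\[
\frac ck\,\mu_{k+1}\|f-\Pi'f\|^2\le\int|f'|^2\le\mu_k\|f\|^2 .
\]
The two projections have the same finite rank, so $\|\Pi-\Pi'\|=\|(1-\Pi')\Pi\|$.
\end{proof}

\begin{corollary}
Let $\mu_{k+1}$ be the $(k+1)$st eigenvalue of the normalised Laplacian of a finite graph. Then the graph can be partitioned into at most $k$ induced subgraphs, each of which is a single vertex or has normalised spectral gap at least $c_0\mu_{k+1}/(2k)$ and conductance at least $c_0\mu_{k+1}/(4k)$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:weighted} with $m_x=\deg x$. Degrees decrease on passing to an induced subgraph, which can only increase the gap. The conductance is at least half of the gap.
\end{proof}

This improves the inner conductance in \cite{OT} by a factor $k$, and the resulting spectral gap from $\mu_{k+1}^2/k^4$ to $\mu_{k+1}/k$. The theorem of \cite{OT} also bounds the outer conductance of the pieces, which we do not address.

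\begin{remark}
The bound in terms of $\mu_{k+1}(V)$ is constructive. Normalise so that $\mu_{k+1}(V)=2$, and let $n(S)$ count the eigenvalues below $2$ of the form
\[
a_S(g)+2\sum_{x\in S,\ y\notin S}w_{xy}g_x^2 .
\]
This computable rank also satisfies \eqref{eq:rank}. Each contradiction in the proof of Proposition~\ref{prop:core} then becomes a step that lowers $j+\#B$. The partition is found by polynomially many eigenvalue computations, threshold searches, convex quadratic programmes and minimum cuts.
\end{remark}

We have made no attempt to optimise the absolute constants. On manifolds a gap remains between Theorem~\ref{thm:manifold} and Example~\ref{ex:torus}, and we expect the example to give the true order.

\begin{conjecture}
Theorem~\ref{thm:manifold} holds with $\log(2k)$ in place of $\log^3(2k)$.
\end{conjecture}

\end{document}
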